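\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tS}{S}

\begin{document}

\title[Randomisation preserves dependence]{An elementary proof that randomisation preserves dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Ben Yaacov's theorem that the Keisler randomisation of a dependent (NIP) theory, classical or continuous, is dependent.
  The combinatorial part uses only the finite Ramsey theorem and the Cauchy--Schwarz inequality.
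\end{abstract}

\maketitle

This note gives a new proof of a theorem of Ben Yaacov \cite[Theorem~5.3]{BY09}: if a first order theory $T$, classical or continuous, is dependent, then so is its randomisation $T^R$.

Dependence, also called NIP, forbids a formula from cutting out all the subsets of arbitrarily large finite sets.
For a formula with values in $[0,1]$, cutting out a subset means leaving a fixed gap between the values inside it and those outside.
The randomisation is due to Keisler \cite{Kei99} and was recast in continuous logic in \cite{BK09,BY13}.
Its models consist of random elements of models of $T$, and its basic predicates are the expectations of formulae.
The heart of the theorem is therefore a combinatorial statement \cite[Corollary~4.2]{BY09}: the expectation of a uniformly dependent family of functions is dependent.

The original proof characterises dependence by the sublinear growth of a Gaussian mean width, a quantity which behaves well under averaging.
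This characterisation rests on a Sauer--Shelah lemma for volumes and on an exponential moment estimate.
A further geometric inequality deals with the connectives.
Hrushovski, Pillay and Simon, who apply the theorem to classical theories, remarked that they knew no elementary proof \cite[before Lemma~2.10]{HPS13}.

Several other treatments have appeared since.
Ibarluc\'ia \cite{Iba17} obtains the $\aleph_0$-categorical case from representations on Banach spaces.
Chernikov and Towsner \cite[Theorem~10.7]{CT20} extend the combinatorial statement to higher arity, a setting also studied by Anderson and Towsner \cite{AT26}.
Anderson and Benedikt \cite{AB25} refine the original argument to get quantitative bounds.
Closest in aim to this note is the work of Khanaki and Pourmahdian \cite{KP24}.
They use Ramsey's theorem, bounded alternation and the Vapnik--Chervonenkis theorem when the two arguments of the formula are independent random elements.
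For the general case they rely on the equivalence of dependence with sublinear Rademacher width, which comes from covering number estimates and a sub-Gaussian maximal inequality.

Like the mean width proofs, ours tests a shattered tuple $(x_i)$ against random signs.
Those proofs go on to bound the size of the class of functions $\varphi(\cdot,y)$ on the tuple.
We group the points $x_i$ instead, using the $L^1$ distance defined by the witnesses of the shattering.
At each point of the probability space there are boundedly many groups, and within a group the signs cancel by a second moment computation.
The size of the bound on the number of groups is irrelevant, so Ramsey's theorem is enough to provide it.
No Sauer--Shelah lemma, concentration inequality or convex geometry is needed.
The price is that the resulting bounds are of Ramsey type, much weaker than those given by mean width.

The two ingredients are familiar.
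That dependence implies total boundedness in $L^1$ goes back, for families of sets, to Dudley \cite{Dud78} and Keisler \cite[Theorem~3.14]{Kei87}; for functions see \cite{ABCH97,MV03}.
Our proof of it is a finite, real-valued form of the argument by indiscernibles in \cite[Proposition~3.3]{HPP08}.
The second moment computation is the standard estimate for the Rademacher average of functions which are constant on the parts of a partition.
What is new, as far as we know, is that these two facts together prove the theorem.

\smallskip

Section~\ref{sec:Partitions} characterises dependence by the existence of partitions into few sets of small diameter.
Section~\ref{sec:Combinations} deduces that continuous combinations preserve dependence, and Section~\ref{sec:Expectation} that expectation does.
These three sections involve no logic and quote only Ramsey's theorem.
Section~\ref{sec:Theories} recalls the description of $T^R$ and proves the main theorem.

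\section{Dependent functions and small partitions}
\label{sec:Partitions}

We consider functions $\varphi\colon X\times Y \to [0,1]$, where $X$ and $Y$ are non-empty sets.
A natural number $n$ is identified with $\{0,\ldots,n-1\}$.

\begin{dfn}
  Let $0 \leq r < s \leq 1$.
  A tuple $\bar x \in X^n$ \emph{realises} a pattern $\sigma \in \{\pm1\}^n$ between $r$ and $s$ if there is $y \in Y$, called a \emph{witness}, such that for all $i<n$:
  \begin{gather*}
    \sigma_i = 1 \Longrightarrow \varphi(x_i,y) \geq s,
    \qquad
    \sigma_i = -1 \Longrightarrow \varphi(x_i,y) \leq r.
  \end{gather*}
  If $\bar x$ realises every pattern, we say that $\varphi$ \emph{shatters} $\bar x$ between $r$ and $s$.

  The function $\varphi$ is \emph{dependent} if for all $r<s$ there is a bound on the length of the tuples it shatters between $r$ and $s$.
  A family $\Phi$ of such functions, possibly with different domains, is \emph{uniformly dependent} if for all $r<s$ a single bound serves for all its members.
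\end{dfn}

These notions are equivalent to those of \cite{BY09}.
Note that a subtuple of a shattered tuple is shattered.

A finite non-empty family $\bar y = (y_t)_{t \in I}$ in $Y$, with repetitions allowed, defines a pseudometric on $X$:
\begin{gather*}
  \rho_{\varphi,\bar y}(x,x') = \frac{1}{|I|} \sum_{t \in I} \bigl| \varphi(x,y_t) - \varphi(x',y_t) \bigr|.
\end{gather*}

\begin{prp}
  \label{prp:Partition}
  For a family $\Phi$ the following are equivalent:
  \begin{enumerate}
  \item $\Phi$ is uniformly dependent.
  \item For every $\varepsilon > 0$ there is $N = N(\Phi,\varepsilon)$ such that, for every $\varphi\colon X\times Y \to [0,1]$ in $\Phi$ and every finite non-empty family $\bar y$ in $Y$, the set $X$ can be partitioned into at most $N$ sets of $\rho_{\varphi,\bar y}$-diameter at most $\varepsilon$.
  \end{enumerate}
\end{prp}
\begin{proof}
  (i) $\Longrightarrow$ (ii).
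  Fix an integer $k \geq 6/\varepsilon$ and put $r_j = j/k$.
  Choose $d \geq 1$ such that no member of $\Phi$ shatters a $d$-tuple between $r_j$ and $r_{j+1}$, for any $j<k$.
  Let $m = k^2d$.
  By Ramsey's theorem there is $N$ such that every colouring of the $d$-element subsets of $N$ with $2^{dk}$ colours has a homogeneous set of size $2m$.
  Given $\varphi$ and $\bar y$, write $\rho = \rho_{\varphi,\bar y}$.
  We claim that among any $x_0,\ldots,x_{N-1} \in X$ some two are at distance at most $3/k$.

  Colour $i_0 < \cdots < i_{d-1}$ by a list $(\tau^j)_{j<k}$, where $\tau^j \in \{\pm1\}^d$ is a pattern which $(x_{i_0},\ldots,x_{i_{d-1}})$ does not realise between $r_j$ and $r_{j+1}$.
  A homogeneous set gives a subsequence
  \begin{gather*}
    a_0,b_0,a_1,b_1,\ldots,a_{m-1},b_{m-1}
  \end{gather*}
  all of whose subsequences of length $d$ have the same colour $(\tau^j)_{j<k}$.

  Fix $y \in Y$.
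  Say that the pair $(a_i,b_i)$ \emph{crosses level $j$} if one of the values $\varphi(a_i,y)$, $\varphi(b_i,y)$ is at most $r_j$ and the other is at least $r_{j+1}$.
  If $d$ pairs crossed level $j$, we could pick the high or the low member of each, as dictated by $\tau^j$, and obtain a subsequence realising $\tau^j$ with witness $y$.
  This is impossible, so at most $kd$ pairs cross any level at all.
  In each of the other pairs the two values differ by at most $2/k$, since a longer subinterval of $[0,1]$ contains some $[r_j,r_{j+1}]$.
  Hence
  \begin{gather*}
    \frac{1}{m} \sum_{i<m} \bigl| \varphi(a_i,y) - \varphi(b_i,y) \bigr|
    \leq \frac{kd}{m} + \frac{2}{k} = \frac{3}{k}.
  \end{gather*}
  Averaging over the members $y$ of $\bar y$, we find $i$ with $\rho(a_i,b_i) \leq 3/k$, as claimed.

  Now take a maximal subset of $X$ whose points are at mutual distances greater than $3/k$.
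  It has fewer than $N$ points, and every $x \in X$ is within $3/k$ of one of them.
  Assigning each $x$ to such a point partitions $X$ into sets of diameter at most $6/k \leq \varepsilon$.

  (ii) $\Longrightarrow$ (i).
  Suppose that $\varphi \in \Phi$ shatters $\bar x \in X^n$ between $r$ and $s$, with witnesses $\bar y = (y_\sigma)_{\sigma \in \{\pm1\}^n}$.
  For $i \neq j$, half of the patterns have $\sigma_i \neq \sigma_j$, so $\rho_{\varphi,\bar y}(x_i,x_j) \geq (s-r)/2$.
  Therefore $n \leq N\bigl(\Phi,(s-r)/3\bigr)$.
\end{proof}

\section{Combining dependent functions}
\label{sec:Combinations}

Connectives and uniform limits are both handled by refining partitions.

\begin{lem}
  \label{lem:Combination}
  Let $\varphi\colon X\times Y \to [0,1]$.
  Suppose that for every $\varepsilon>0$ there are dependent functions $\varphi_0,\ldots,\varphi_{p-1}$ on $X \times Y$ and a continuous $\theta\colon [0,1]^p \to [0,1]$ such that $|\varphi - \theta(\varphi_0,\ldots,\varphi_{p-1})| \leq \varepsilon$ everywhere.
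  Then $\varphi$ is dependent.
\end{lem}
\begin{proof}
  Given $\varepsilon$, choose the $\varphi_\ell$ and $\theta$ accordingly.
  Since $\theta$ is bounded and uniformly continuous, there is $K>0$ such that $|\theta(u)-\theta(v)| \leq \varepsilon + K\|u-v\|_1$ for all $u,v$.
  Thus for every $\bar y$:
  \begin{gather*}
    \rho_{\varphi,\bar y} \leq 3\varepsilon + K \sum_{\ell<p} \rho_{\varphi_\ell,\bar y}.
  \end{gather*}
  For each $\ell$, Proposition~\ref{prp:Partition} partitions $X$ into sets of $\rho_{\varphi_\ell,\bar y}$-diameter at most $\varepsilon/(Kp)$, whose number is bounded independently of $\bar y$.
  The common refinement of these $p$ partitions again has boundedly many parts, each of $\rho_{\varphi,\bar y}$-diameter at most $4\varepsilon$.
  By Proposition~\ref{prp:Partition}, $\varphi$ is dependent.
\end{proof}

\section{Expectations of dependent functions}
\label{sec:Expectation}

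Let $(\Omega,\mu)$ be a probability space.
A family $(\varphi_\omega)_{\omega\in\Omega}$ of functions $X\times Y \to [0,1]$ is \emph{measurable} if $\omega \mapsto \varphi_\omega(x,y)$ is measurable for all $x$ and $y$.
Its expectation is the function
\begin{gather*}
  \bE[\varphi](x,y) = \int \varphi_\omega(x,y)\,d\mu(\omega).
\end{gather*}

\begin{thm}
  \label{thm:Expectation}
  Let $\Phi$ be uniformly dependent, and let $(\varphi_\omega)_{\omega\in\Omega}$ be a measurable family of members of $\Phi$ with common domain $X \times Y$.
  Then $\bE[\varphi]$ is dependent.

  More precisely, if $\bE[\varphi]$ shatters an $n$-tuple between $r$ and $s$, then $n \leq N/\varepsilon^2$, where $\varepsilon = (s-r)/4$ and $N = N(\Phi,\varepsilon)$.
\end{thm}
\begin{proof}
  Let $\bar x \in X^n$ be shattered, with witnesses $\bar y = (y_\sigma)_{\sigma\in\{\pm1\}^n}$.
  Write $\Av_\sigma$ for the average over all $\sigma \in \{\pm1\}^n$, and put
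  \begin{gather*}
    c_i(\omega) = \Av_\sigma \bigl[ \sigma_i\, \varphi_\omega(x_i,y_\sigma) \bigr].
  \end{gather*}
  Each $c_i$ is bounded and measurable, and by the choice of the witnesses
  \begin{gather}
    \label{eq:Lower}
    \int c_i\,d\mu = \Av_\sigma \bigl[ \sigma_i\, \bE[\varphi](x_i,y_\sigma) \bigr] \geq \frac{s-r}{2} = 2\varepsilon.
  \end{gather}

  Now fix $\omega$.
  By Proposition~\ref{prp:Partition} we can split $n$ into at most $N$ non-empty sets $C$ such that $\rho_{\varphi_\omega,\bar y}(x_i,x_j) \leq \varepsilon$ whenever $i,j \in C$.
  Consider one such $C$ and pick $j \in C$.
  For $i \in C$, replacing $x_i$ by $x_j$ in the definition of $c_i(\omega)$ changes its value by at most $\varepsilon$.
  Therefore
  \begin{align*}
    \sum_{i\in C} c_i(\omega)
    & \leq \varepsilon|C| + \Av_\sigma \Bigl[ \varphi_\omega(x_j,y_\sigma) \sum_{i\in C} \sigma_i \Bigr] \\
    & \leq \varepsilon|C| + \Bigl( \Av_\sigma \Bigl[ \Bigl( \sum_{i\in C} \sigma_i \Bigr)^2 \Bigr] \Bigr)^{1/2}
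    = \varepsilon|C| + \sqrt{|C|}.
  \end{align*}
  Here we used Cauchy--Schwarz, the bound $|\varphi_\omega| \leq 1$, and the fact that $\Av_\sigma[\sigma_i\sigma_{i'}] = 0$ for $i \neq i'$.
  Summing over the sets $C$ and applying Cauchy--Schwarz once more gives
  \begin{gather}
    \label{eq:Upper}
    \sum_{i<n} c_i(\omega) \leq \varepsilon n + \sqrt{Nn}.
  \end{gather}

  The partition no longer appears in \eqref{eq:Upper}, so it does not matter how it depends on $\omega$.
  Integrating \eqref{eq:Upper} and comparing with \eqref{eq:Lower}, we get $2\varepsilon n \leq \varepsilon n + \sqrt{Nn}$, that is, $n \leq N/\varepsilon^2$.
\end{proof}

This is \cite[Corollary~4.2]{BY09}.
Applied to characteristic functions it gives the corresponding statement for random relations, \cite[Corollary~4.3]{BY09}.

\section{Dependence of the randomised theory}
\label{sec:Theories}

Let $T$ be a classical or continuous theory in a language $\cL$, not necessarily complete.
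We refer to \cite{BU10} for continuous logic.
Classical formulae are read as $\{0,1\}$-valued functions, so that both cases can be treated at once.
The value of a formula $\psi$ at a type $q$ is denoted by $\psi^q$.

\begin{dfn}
  A formula $\psi(\bar x,\bar y)$ is \emph{dependent} in $T$ if its interpretation in each model of $T$ is a dependent function.
  The theory $T$ is \emph{dependent} if every formula is dependent in $T$.
\end{dfn}

The language of $T^R$ consists of one predicate symbol $\bE[\psi]$ for each $\cL$-formula $\psi$, the distance being $\bE[d(x,y)]$.
We need two properties of $T^R$.
They hold for every $T$, dependent or not, and are part of the description by which $T^R$ is defined in \cite[Section~5]{BY09}.
For the construction see \cite[Section~2]{BK09} in the classical case, and \cite[Section~3, in particular Theorem~3.32]{BY13} in general.

\begin{fct}
  \label{fct:Randomisation}
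  \leavevmode
  \begin{enumerate}
  \item Let $\bar c$ be a finite tuple in a model of $T^R$, and $\bar z$ a tuple of variables of the same length.
    There is a Borel probability measure $\mu$ on the type space $\tS_{\bar z}(T)$ such that
    \begin{gather*}
      \bE[\psi](\bar c') = \int \psi(\bar z')^q\,d\mu(q)
    \end{gather*}
    whenever $\psi(\bar z')$ is an $\cL$-formula with variables taken from $\bar z$, and $\bar c'$ is the corresponding tuple taken from $\bar c$.
  \item $T^R$ eliminates quantifiers: modulo $T^R$, every formula in variables $\bar z$ is a uniform limit of continuous combinations of finitely many formulae of the form $\bE[\psi](\bar z)$.
  \end{enumerate}
\end{fct}

\begin{thm}
  \label{thm:Main}
  If $T$ is a dependent theory, classical or continuous, then $T^R$ is dependent.
\end{thm}
\begin{proof}
  By Fact~\ref{fct:Randomisation}(ii) and Lemma~\ref{lem:Combination}, it is enough to show that $\bE[\psi](\bar x,\bar y)$ is dependent for each $\cL$-formula $\psi(\bar x,\bar y)$.

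  For $n \geq 1$, let $\Omega_n$ be the space of types of $T$ in the variables $\bar x_i$ ($i<n$) and $\bar y_\sigma$ ($\sigma \in \{\pm1\}^n$).
  For $q \in \Omega_n$ define
  \begin{gather*}
    \varphi_q\colon n \times \{\pm1\}^n \to [0,1],
    \qquad
    \varphi_q(i,\sigma) = \psi(\bar x_i,\bar y_\sigma)^q.
  \end{gather*}
  The family $\Phi = \{\varphi_q \colon n \geq 1,\ q \in \Omega_n\}$ is uniformly dependent.
  Otherwise, realising types, we would find $r<s$ such that $\psi$ shatters arbitrarily long tuples between $r$ and $s$ in models of $T$.
  The conditions $\psi \leq r$ and $\psi \geq s$ are closed, so by compactness this would happen in a single model, contradicting the dependence of $T$.

  Suppose now that in some $\cM \models T^R$ the formula $\bE[\psi]$ shatters $(\bar a_i)_{i<n}$ between $r$ and $s$, with witnesses $\bar b_\sigma$.
  Fact~\ref{fct:Randomisation}(i) provides a Borel probability measure $\mu$ on $\Omega_n$ such that for all $i$ and $\sigma$:
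  \begin{gather*}
    \bE[\psi](\bar a_i,\bar b_\sigma) = \int \varphi_q(i,\sigma)\,d\mu(q).
  \end{gather*}
  The family $(\varphi_q)_{q \in \Omega_n}$ is measurable, since $\varphi_q(i,\sigma)$ is continuous in $q$, and its expectation shatters $(0,\ldots,n-1)$ between $r$ and $s$.
  Theorem~\ref{thm:Expectation} bounds $n$ in terms of $\Phi$ and $s-r$ alone.
  Hence $\bE[\psi]$ is dependent.
\end{proof}

\end{document}
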